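# On the Capacity of Free-Space Optical Intensity Channels: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

A short, self-contained derivation is given of the capacity bounds and asymptotics that Lapidoth, Moser, and Wigger obtained for the Gaussian channel with nonnegative inputs of limited peak and mean. It rests on a new upper bound with one free parameter, proved by a projection and one integration by parts. This bound is tight at high power under every combination of the two constraints, and at all powers it is within 0.72 nats of the lower bound.

If only the mean is limited, the same bound is also tight at low power. It yields the exact asymptotic constant, first found by Li, together with an explicit error term.

## 1 Introduction

We study an optical link whose transmitter varies the intensity of a light source and whose receiver observes that intensity in additive Gaussian noise. The input is nonnegative, its mean may not exceed $\mathcal E$, and its peak may not exceed $A$.

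Lapidoth, Moser, and Wigger [1, Theorems 9 and 11–15] bounded the capacity of this channel and found its behavior at high and low power. They left one low-power constant undetermined between $1/\sqrt2$ and $2$, and Li [2] later showed that it is $1/\sqrt2$. For a peak constraint alone, McKellips [3] gave a closed-form upper bound, which Thangaraj, Kramer, and Böcherer [4] rederived by a short duality argument. Sphere-packing bounds appear in [5], and several light sources are treated in [6].

Here we prove all six theorems of [1], as well as Li's result for this channel. In [1], four parametrized upper bounds are derived with the help of several lemmas on the Gaussian tail, and each is then analyzed in its own limit. The converse in [2] requires a further output density and further tail estimates. We use a single bound, (10) below, in place of all five. Neither its proof nor its asymptotic analysis needs a tail estimate.

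Like [1], [2], and [4], we start from the duality bound [7], in the following elementary form.

**Proposition 1.** *Let $Y=X+Z$, where $Z$ is standard Gaussian and independent of $X$. If $g(Y)$ is integrable, then*

$$I(X;Y)\le \mathsf E[g(Y)]+\log\left(\frac1{\sqrt{2\pi e}}\int_{-\infty}^\infty e^{-g(y)}\,dy\right).\tag{1}$$

*Proof.* Let $f_Y$ be the density of $Y$. By Jensen's inequality,
$$h(Y)-\mathsf E[g(Y)]=\mathsf E\left[\log\frac{e^{-g(Y)}}{f_Y(Y)}\right]\le\log\int e^{-g}.$$
Now subtract $h(Z)=\frac12\log 2\pi e$. □

The usual practice is to guess $g$ and then estimate $\mathsf E[g(Y)]$, and that estimate takes most of the effort. We instead build $g$ from an estimator of the input, so that $\mathsf E[g(x+Z)]\le\lambda x$ holds by construction for a chosen $\lambda\ge0$.

The ingredients are known in statistics. The estimator is a clipped soft threshold (cf. [8]), and we combine Stein's identity [9] with the basic inequality for projections, as in the analysis of constrained least squares [10]. For $\lambda=0$ our construction returns the density of [4] and the bound of [3]. For $\lambda>0$ the bound is, to our knowledge, new, although other densities made of Gaussian and exponential pieces occur in [1] and [2].

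For the lower bounds we use essentially the inputs of [1]. At high power we follow [1], and prove the required case of the entropy power inequality by Rioul's argument [11]. At low power two short calculations suffice. One uses a standard $\chi^2$ identity (see [12]) and removes the appeal to the Prelov–van der Meulen theorem [13]. The other is a pointwise bound on a likelihood ratio. It replaces both the integral estimates of [1, Sec. 7.7] and the error-probability analysis of [2].

Sections 2 and 3 fix the model and recall Gaussian integration by parts. Section 4 states the results, and Sections 5–7 derive the lower bounds, the upper bounds, and the limits. The four parametrized bounds of [1] play no role there. Appendix A gives brief proofs of them, so that the theorems of [1] are recovered in full.

Logarithms are natural, $h(\cdot)$ is differential entropy, and $D(\cdot\|\cdot)$ is relative entropy. Theorem and equation numbers of [1] refer to its arXiv version.

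## 2 Channel Model

The input $X$ produces the output

$$Y=X+Z,\tag{2}$$

where $Z$ is a centered Gaussian independent of $X$. We scale the noise variance to $1$. For variance $\sigma^2$, replace $A$ and $\mathcal E$ by $A/\sigma$ and $\mathcal E/\sigma$ throughout.

Given $\mathcal E>0$ and $0<A\le\infty$, we call an input *admissible* if

$$X\in[0,A]\quad\text{and}\quad \mathsf E[X]\le\mathcal E.\tag{3}$$

For $A=\infty$ the interval is understood as $[0,\infty)$. The capacity $C$ is the supremum of $I(X;Y)$ over admissible inputs. For finite $A$ we write $\alpha=\mathcal E/A\in(0,1]$.

## 3 The Gaussian Density

Let $\phi(z)=e^{-z^2/2}/\sqrt{2\pi}$ and $\mathcal Q(t)=\int_t^\infty\phi(z)\,dz$.

**Lemma 2.** *For every Lipschitz function $u$ and all real $x$ and $t$,*

$$\mathsf E[Z\,u(x+Z)]=\mathsf E[u'(x+Z)],\tag{4}$$

$$\int_t^\infty z\,\phi(z)\,dz=\phi(t),\qquad \int_t^\infty z^2\phi(z)\,dz=\mathcal Q(t)+t\phi(t).\tag{5}$$

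*Proof.* Integrate by parts, using $z\phi(z)=-\phi'(z)$. □

Equation (4) is Stein's identity. We need (5) only in the appendix.

## 4 Results

Following [1], we speak of

- Case I if $A<\infty$ and $0<\alpha<\frac12$;
- Case II if $A<\infty$ and $\frac12\le\alpha\le1$;
- Case III if $A=\infty$.

The parameter $\lambda$ is always nonnegative. In Case III it is positive, and $e^{-\lambda A}$ means $0$. Put

$$M(\lambda)=\int_0^Ae^{-\lambda x}\,dx,\qquad\text{so that}\qquad\lambda M(\lambda)=1-e^{-\lambda A}.\tag{6}$$

In Case I let $\mu^*>0$ solve

$$\alpha=\frac1{\mu}-\frac{e^{-\mu}}{1-e^{-\mu}}.\tag{7}$$

The right-hand side is the mean of the density proportional to $e^{-\mu t}$ on $[0,1]$. Its derivative is minus the variance, and it falls from $\frac12$ to $0$ as $\mu$ runs over $(0,\infty)$. Hence $\mu^*$ exists and is unique.

Define $\lambda^*$ by the table below, and set

$$S=\frac{e^{\lambda^*\mathcal E}M(\lambda^*)}{\sqrt{2\pi e}}.\tag{8}$$

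| Case | $\lambda^*$ | $\sqrt{2\pi e}\,S$ |
|---|---|---|
| I | $\mu^*/A$ | $A\,e^{\alpha\mu^*}(1-e^{-\mu^*})/\mu^*$ |
| II | $0$ | $A$ |
| III | $1/\mathcal E$ | $e\,\mathcal E$ |

We always have $\lambda^*\mathcal E\le1$; in Case I this follows from (7).

### 4.1 Bounds on Channel Capacity for All Three Cases

**Theorem 3.** *For every $\lambda$,*

$$C\ge\tfrac12\log(1+S^2),\tag{9}$$

$$C\le\lambda\mathcal E+\log\left(1-(1-e^{-\lambda A})\,\mathcal Q(2\lambda)+\frac{e^{-2\lambda^2}M(\lambda)}{\sqrt{2\pi e}}\right).\tag{10}$$

*In particular,*

$$C\le\min\left\{\log(e+S),\ \tfrac1e+\log(1+S)\right\}.\tag{11}$$

Bound (9) comprises [1, (26), (38), (46)]. Since $(1+S)^2\le2(1+S^2)$, the gap between (9) and (11) is at most $\frac1e+\frac12\log2<0.72$ nats for all $A$ and $\mathcal E$. For comparison, [1] reports a gap of at most one nat when $\alpha>0.03$ or $A=\infty$.

### 4.2 Bounds on Channel Capacity for Cases I and II

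Let $p=\min\{\alpha,\frac12\}$ and $V=p(1-p)A^2$.

**Theorem 4.** *In Cases I and II,*

$$C\ge\tfrac12V-V^2\qquad\text{for }A\le1,\tag{12}$$

$$C\le\tfrac12\log(1+V)\qquad\text{for all }A.\tag{13}$$

**Theorem 5.** *With $\alpha$ held fixed,*

$$\lim_{A\uparrow\infty}\{C-\log A\}=\begin{cases}-\frac12\log2\pi e-(1-\alpha)\mu^*-\log(1-\alpha\mu^*),&\alpha<\frac12,\\[2pt]-\frac12\log2\pi e,&\alpha\ge\frac12,\end{cases}\tag{14}$$

$$\lim_{A\downarrow0}\frac C{A^2}=\frac{p(1-p)}2.\tag{15}$$

Bound (13) comprises [1, (27), (39)], and Theorem 5 comprises [1, Theorems 11 and 13].

### 4.3 Bounds on Channel Capacity for Case III

**Theorem 6.** *In Case III, let $\mathcal E\le e^{-1/2}$ and $a=\sqrt{2\log(1/\mathcal E)}$. Then*

$$C\ge\mathcal E\left(\frac a2-\frac1{\sqrt{2\pi}}-\frac{\log2}a\right),\tag{16}$$

$$C\le\mathcal E\left(\frac a2+\frac2{a\sqrt{2\pi e}}\right).\tag{17}$$

**Theorem 7.** *In Case III,*

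$$\lim_{\mathcal E\uparrow\infty}\{C-\log\mathcal E\}=\frac12\log\frac e{2\pi},\tag{18}$$

$$\lim_{\mathcal E\downarrow0}\frac C{\mathcal E\sqrt{\log(1/\mathcal E)}}=\frac1{\sqrt2}.\tag{19}$$

Theorem 7 contains [1, Theorem 15], and (19) is [2, Theorem 1].

## 5 Derivation of the Firm Lower Bounds

### 5.1 Lower Bound (9) of Theorem 3

Let $X$ have the density $f(x)=e^{-\lambda^*x}/M(\lambda^*)$ on $(0,A)$. Its mean is $\mathcal E$ in Cases I and III and $A/2$ in Case II. So $X$ is admissible, and $h(X)-h(Z)=\log S$. The inequality $h(Y)\ge h(X)$ already gives $C\ge\log S$, which is all that the limits require.

To obtain (9) we argue as in [11]. Write $X=T(G)$, with $T$ increasing and $G$ a standard Gaussian independent of $Z$. Then $T'=\phi/(f\circ T)$, so $\mathsf E[\log T'(G)]=\log S$. Put $(c,s)=(S,1)/\sqrt{1+S^2}$ and write

$$G=cG_1-sG_2,\qquad Z=sG_1+cG_2,$$

where $G_1,G_2$ are independent standard Gaussians. For fixed $G_2$, the output $Y$ is a smooth increasing function of $G_1$ with derivative $cT'(G)+s$. Therefore

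$$I(X;Y)\ge h(Y|G_2)-h(G_1)=\mathsf E\big[\log(cT'(G)+s)\big]\ge\log(cS+s)=\tfrac12\log(1+S^2).$$

The second inequality is Jensen's, applied to the convex function $t\mapsto\log(ce^t+s)$.

### 5.2 Lower Bound (12) of Theorem 4

Let $X$ equal $A$ with probability $p$ and $0$ otherwise. Then $U=X-pA$ has mean $0$ and variance $V$, and $|U|\le1$. Let $f$ be the density of $U+Z$, and let $U'$ be an independent copy of $U$. We have

$$I(X;Y)=h(U+Z)-h(Z)=\tfrac12V-D(f\|\phi)$$

and

$$D(f\|\phi)\le\int\frac{f^2}\phi-1=\mathsf E\big[e^{UU'}\big]-1\le\mathsf E\big[UU'+(UU')^2\big]=V^2.$$

Here we used, in order, $\log t\le t-1$, the identity $\int\phi(y-v)\phi(y-w)/\phi(y)\,dy=e^{vw}$, and $e^t\le1+t+t^2$ for $|t|\le1$.

### 5.3 Lower Bound (16) of Theorem 6

Let $X$ equal $a$ with probability $q=\mathcal E/a$ and $0$ otherwise. Since $a\ge1$, we have $q\le\mathcal E=e^{-a^2/2}$. Thus for every $z$,

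$$\frac{f_Y(a+z)}{\phi(z)}=q+(1-q)e^{-a^2/2-az}\le2\mathcal E\,e^{a\max\{-z,0\}}.$$

Mutual information is the average of the nonnegative quantity $D(\phi(\cdot-X)\|f_Y)$. Keeping only the contribution of $X=a$, and using $\mathsf E[\max\{-Z,0\}]=1/\sqrt{2\pi}$, we get

$$I(X;Y)\ge-q\,\mathsf E\left[\log\frac{f_Y(a+Z)}{\phi(Z)}\right]\ge\frac{\mathcal E}a\left(\frac{a^2}2-\log2-\frac a{\sqrt{2\pi}}\right).$$

## 6 Derivation of the Firm Upper Bounds

### 6.1 Upper Bound (10) of Theorem 3

Let $\hat x=\hat x(y)$ be the point of $[0,A]$ nearest to $y-2\lambda$, and let $u=u(y)=y-\hat x(y)$ be the residual. For every $x\in[0,A]$,

$$(u-2\lambda)(\hat x-x)\ge0,\tag{20}$$

because the first factor is negative only when $\hat x=0$ and positive only when $\hat x=A$. At $y=x+Z$ we have $\hat x-x=Z-u$. So (20) reads $2\lambda(\hat x-x)\le u(Z-u)$, that is,

$$\lambda\hat x+\tfrac12(u^2-Zu)\le\lambda x.\tag{21}$$

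Take expectations. As $u$ is Lipschitz, Stein's identity (4) replaces $Zu$ by $u'$, and we obtain

$$\mathsf E[g(x+Z)]\le\lambda x,\qquad\text{where}\quad g=\lambda\hat x+\tfrac12(u^2-u').\tag{22}$$

Explicitly,

$$g(y)=\begin{cases}\frac12(y^2-1),&y<2\lambda,\\ \lambda y,&2\lambda\le y\le A+2\lambda,\\ \lambda A+\frac12\big((y-A)^2-1\big),&y>A+2\lambda,\end{cases}$$

and integrating over the three pieces gives

$$\int e^{-g}=\sqrt{2\pi e}\,\big(1-\mathcal Q(2\lambda)\big)+e^{-2\lambda^2}M(\lambda)+\sqrt{2\pi e}\,e^{-\lambda A}\mathcal Q(2\lambda).\tag{23}$$

Since $g$ is bounded below, we may average (22) over any admissible input to get $\mathsf E[g(Y)]\le\lambda\mathcal E$. Inserting this and (23) into (1) proves (10).

### 6.2 Upper Bound (11) of Theorem 3

Omitting the $\mathcal Q$-term from (10) leaves

$$C\le\lambda\mathcal E+\log\left(1+\frac{e^{-2\lambda^2}M(\lambda)}{\sqrt{2\pi e}}\right).\tag{24}$$

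The choice $\lambda=\lambda^*$ gives $e^C\le e^{\lambda^*\mathcal E}+S\le e+S$.

For the second bound in (11), choose $\lambda=\min\{\lambda^*,1/(e\mathcal E)\}$. It suffices to show that $M(\lambda)\le e^{\lambda^*\mathcal E}M(\lambda^*)$, which is clear if $\lambda=\lambda^*$. Otherwise (6) gives $M(\lambda)\le(\lambda^*/\lambda)M(\lambda^*)=e\lambda^*\mathcal E\,M(\lambda^*)$, and we conclude with $et\le e^t$.

### 6.3 Upper Bound (13) of Theorem 4

This is the variance argument of [1] and [6]. Let $m=\mathsf E[X]\le\alpha A$. From $X^2\le AX$ we get $\operatorname{Var}(X)\le m(A-m)\le V$. Now apply (1) with $g(y)=(y-m)^2/(2+2V)$, for which $\mathsf E[g(Y)]\le\frac12$.

### 6.4 Upper Bound (17) of Theorem 6

Choose $\lambda=a/2$ in (24), so that $e^{-2\lambda^2}=\mathcal E$ and $M(\lambda)=2/a$. Then use $\log(1+t)\le t$.

## 7 Derivation of Asymptotic Results

### 7.1 High-SNR Expressions (14) and (18)

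By (9) and (11),

$$0\le C-\log S\le e/S.$$

In Cases I and II, $S$ is a fixed multiple of $A$, and in Case III it is a fixed multiple of $\mathcal E$. Both limits can therefore be read off the table in Section 4. In Case I, use (7) in the form $(1-e^{-\mu^*})/\mu^*=e^{-\mu^*}/(1-\alpha\mu^*)$.

### 7.2 Low-SNR Expressions (15) and (19)

Theorem 4 gives $\frac12V-V^2\le C\le\frac12V$ for $A\le1$, which implies (15). Theorem 6 gives

$$\left|\,C-\mathcal E\sqrt{\tfrac12\log(1/\mathcal E)}\,\right|\le1.1\,\mathcal E\qquad\text{for }\mathcal E\le e^{-1/2},$$

which implies (19).

## A The Parametrized Upper Bounds of [1]

Of the six theorems of [1], only the formulas [1, (28), (40), (47), (48)] remain. The two functions $g$ below correspond to output densities chosen in [1]; what changes is their evaluation. For general noise variance, $\delta$ and $\beta$ are also measured in units of $\sigma$.

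### A.1 Cases I and II

For $\delta>0$ and $\lambda\ge0$, let $J=[-\delta,A+\delta]$ and

$$P(x)=1-\mathcal Q(\delta+x)-\mathcal Q(\delta+A-x),\qquad L=\log\frac{\int_Je^{-\lambda y}\,dy}{\sqrt{2\pi}\,(1-2\mathcal Q(\delta))}.$$

We show that

$$C\le P(pA)L+\lambda\mathcal E\,P(A/2)+\lambda\big(\phi(\delta)-\phi(A+\delta)\big)+\mathcal Q(\delta)+\delta\phi(\delta)-\tfrac12.\tag{A1}$$

In Case I with $\lambda=\mu/A$ this is [1, (28)]. In Case II with $\lambda=0$ it is [1, (40)].

*Proof.* Let $d(y)$ be the distance from $y$ to $[0,A]$. Take $g(y)=L+\lambda y$ on $J$ and $g(y)=d(y)^2/2$ elsewhere. Then $\int e^{-g}=\sqrt{2\pi}$, so (1) gives $I(X;Y)\le\mathsf E[g(Y)]-\frac12$.

On the event $Y\notin J$ we have $\delta<d(Y)\le|Z|$. By (5), this event contributes at most $\mathcal Q(\delta)+\delta\phi(\delta)$ to $\mathsf E[g(Y)]$. The event $Y\in J$ contributes

$$\mathsf E\big[(L+\lambda X)P(X)\big]+\lambda\,\mathsf E\big[\phi(\delta+X)-\phi(\delta+A-X)\big],$$

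and the last expectation is at most $\phi(\delta)-\phi(A+\delta)$.

Since $\mathcal Q$ is convex on $[0,\infty)$, the function $P$ is concave on $[0,A]$. It is also symmetric about $A/2$. Hence $\mathsf E[P(X)]\le P(\mathsf E[X])\le P(pA)$ and $\mathsf E[XP(X)]\le\mathcal E\,P(A/2)$. Finally $L\ge0$, because

$$\int_Je^{-\lambda y}\,dy\ge\int_{-\delta}^\delta(1-\lambda y)\,dy=2\delta\ge\int_{-\delta}^\delta e^{-y^2/2}\,dy.$$

Adding the contributions gives (A1). □

### A.2 Case III

For $\beta>0$ and real $\delta$, let $K=\beta\phi(\delta)+\mathcal Q(\delta)$. We show that for $\delta<0$,

$$C\le\log K+\frac{|\delta|\mathcal E}2\big(1+\mathcal Q(\delta)\big)+\frac{\delta^2}2\mathcal Q(-\delta)+\frac{\mathcal E+\phi(0)}\beta,\tag{A2}$$

and that for $\delta\ge0$,

$$C\le\log K+\frac{\mathcal Q(\delta)+\delta\phi(\delta)-1}2+\frac{\delta^2}2\mathcal Q(-\delta-\mathcal E)+\frac{\delta+\mathcal E+\phi(\delta)}\beta.\tag{A3}$$

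These are [1, (47), (48)], except that the first is stated there only for $\delta\le-e^{-1/2}$.

*Proof.* Take $g(y)=y^2/2$ for $y<-\delta$ and $g(y)=\delta^2/2+(y+\delta)/\beta$ otherwise, so that $\int e^{-g}=\sqrt{2\pi}\,K$. This function is continuous with slope at most $\kappa=\max\{-\delta,1/\beta\}$. Hence $g(X+Z)\le g(Z)+\kappa X$, and (1) and (5) give

$$C\le\log K+\kappa\mathcal E+\frac{\mathcal Q(\delta)+\delta\phi(\delta)-1}2+\frac{\delta^2}2\mathcal Q(-\delta)+\frac{\delta\mathcal Q(-\delta)+\phi(\delta)}\beta.\tag{A4}$$

If $\delta\ge0$, then $\kappa=1/\beta$, and (A3) follows from $\mathcal Q(-\delta)\le\mathcal Q(-\delta-\mathcal E)\le1$.

If $-2/\beta\le\delta<0$, then $\kappa\le|\delta|/2+1/\beta$. The third term of (A4) is negative and the last is at most $\phi(0)/\beta$, so (A2) follows.

If $\delta<-2/\beta$, apply (10) with $\lambda=|\delta|/2$, for which $M(\lambda)<\beta$. This gives $C\le|\delta|\mathcal E/2+\log K$, which implies (A2). □
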